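\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hol}{\mathcal{O}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}

\title[Unirational varieties and normal hypersurfaces]{Unirational varieties which are not birational to a normal hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 4$ we construct a unirational variety of dimension $n$ which is not birational to a normal hypersurface in $\PP^{n+1}$, nor to a normal ample divisor in any Fano manifold.

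The obstruction comes from an extension theorem: if a conic bundle with large discriminant is birational to such a divisor, then its projection extends to a rational map on the ambient manifold.

We give applications to conic bundles over an arbitrary base, and discuss the case of threefolds.
\end{abstract}
\maketitle

\section{Introduction}

It is classical that every projective variety $X$ of dimension $n$ is birational to a hypersurface $Y\subset\PP^{n+1}$. The hypersurfaces obtained by projection are usually singular along a divisor, and for $n\geq 2$ one may ask whether this can be avoided, i.e., whether $Y$ can be chosen to be normal.

Already for surfaces the answer is hard to guess. Nakamura and Umezu \cite{NU} showed that an Abelian surface has no normal model of degree at most $5$ in $\PP^3$, and conjectured the same in all degrees. But Chen, Lazarsfeld and Moretti \cite{CLM} have recently found Abelian surfaces with normal models of degrees $9$ and $10$. They raise the problem of finding obstructions, and observe that none was known for surfaces.

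We consider here the question in higher dimension, for the varieties which are closest to projective space: \emph{is every rationally connected variety, or at least every unirational variety, birational to a normal hypersurface?} For $n\leq 2$ these varieties are rational. We show that the answer is negative for every $n\geq 4$.

Two simple examples indicate where the difficulty lies. The first is the threefold of Artin and Mumford \cite{AM}, which is unirational and has nontrivial Brauer group. The second is a conic bundle over $\PP^2$ with discriminant of large degree. Such conic bundles are birationally rigid by the work of Sarkisov \cite{Sa}, and Koll\'ar \cite{Ko17} used them to obtain rationally connected varieties which are not birational to Calabi--Yau pairs (see also Krylov \cite{Kr}). However, both examples are birational to double covers of projective space, and every such double cover has a normal hypersurface model (\cite{CLM}, see Lemma \ref{double} below).

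An obstruction does appear if we perform the two constructions one after the other.

\begin{example}{\bf (Iterated conic bundles).}\label{iterated}
Let $q,p_i,r_i$, for $i=1,2$, be general polynomials of degree $2$ in $x,y$, and consider the fourfold $X$ given by
\begin{equation}\label{tower}
\begin{cases}
u_1^2-q\,v_1^2=(p_1^2-qr_1)(p_2^2-qr_2),\\
u_2^2-q\,v_2^2=f.
\end{cases}
\end{equation}
The first equation defines a threefold of Artin--Mumford type. Let $B$ be a smooth projective model of it, and take for $f$ the quotient of two general forms of the same large degree on $B$.

Adjoining $\sqrt q$ makes $X$ rational, hence $X$ is unirational. We shall see that $X$ is not birational to any normal hypersurface in $\PP^5$.
\end{example}

The idea is the following. A large discriminant forces the rational functions coming from $B$ to have small degree on every normal model $Y$ of $X$. Functions of small degree on $Y$ extend to the ambient space, and their relations of low degree extend with them. Therefore $X\dashrightarrow B$ factors through projective space, and this is incompatible with the Brauer group of $B$.

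The first step rests on the computation used by Sarkisov \cite{Sa} to prove rigidity. For the second we use Bogomolov instability in the manner of Lazarsfeld \cite{La} and Paoletti \cite{Pa}; extension theorems of this kind for pencils go back to Serrano \cite{Se}. The point is that the resulting bounds depend neither on the degree of $Y$ nor on the ambient manifold.

In the next section we state the main theorem, and in Section 3 we prove it. In the final section we relate the existence of normal models to rationality properties of the base, and we treat the rationally connected threefolds which admit a Mori fibration over a curve or a surface. The case of Fano threefolds with terminal singularities is not decided here.

We work over the complex numbers.

\section{Statement of the main theorem}

We first fix some terminology.

\begin{definition}\label{twisted}
Let $B$ be a projective manifold of dimension $n-1\geq 2$, and set $k:=\CC(B)$.

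i) A {\bf conic bundle} over $B$ is a projective variety $X$ with a dominant rational map $\pi:X\dashrightarrow B$ such that $\CC(X)=k(C)$ for a smooth conic $C$ over $k$. It is {\bf ramified} along a prime divisor of $B$ if the class $[C]\in\Br(k)$ has nonzero residue there.

ii) The conic bundle is {\bf strongly twisted} if there are
\begin{itemize}
\item an embedding $B\subset\PP^r$, with hyperplane class $L$, in which $B$ is the zero set of forms of degree at most $3$,
\item a smooth irreducible divisor $\Delta\subset B$ along which $\pi$ is ramified,
\end{itemize}
such that $\Delta+4K_B-40L$ is pseudoeffective.
\end{definition}

\begin{definition}\label{model}
A {\bf normal model} of a variety $X$ of dimension $n$ consists of a projective manifold $Z$ of dimension $n+1$, a normal ample divisor $Y\subset Z$ such that
$$K_Z\cdot Y^n\leq 0,$$
and a birational map $Y\dashrightarrow X$.
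\end{definition}

The inequality is automatic when $-K_Z$ is pseudoeffective. In particular, the normal models with $Z=\PP^{n+1}$ are just the normal hypersurfaces birational to $X$.

\begin{theorem}\label{MT}
(A) Let $\pi:X\dashrightarrow B$ be a strongly twisted conic bundle, and let $Y\subset Z$ be a normal model of $X$. Then:

(A1) the induced map $Y\dashrightarrow B$ is the restriction of a rational map $\rho:Z\dashrightarrow B$;

(A2) $\rho$ induces an injection $\Br(B)\to\Br(Z)$.

(B) For every $n\geq4$ there is a projective manifold $X$ of dimension $n$ such that:

(B1) there is a dominant rational map $\PP^n\dashrightarrow X$ of degree $2$;

(B2) $X$ is not birational to a normal hypersurface in $\PP^{n+1}$;

(B3) more generally, $X$ has no normal model $Y\subset Z$ where $Z$ is a Fano manifold, or where $\Br(Z)=0$.
\end{theorem}

\begin{remark}
Besides Fano manifolds, (B3) covers the normal ample divisors in all rational manifolds with pseudoeffective anticanonical class, for instance in all projective toric manifolds.
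\end{remark}

\begin{remark}
No smoothness of $Y$ is required beyond normality, and its singularities may be arbitrarily bad in codimension $2$. Thus the Lefschetz theorem gives no control on the Brauer group of a resolution of $Y$, as the Artin--Mumford threefold shows.
\end{remark}

We shall use the following standard facts, see \cite{CTS} and \cite{GS}.
\begin{itemize}
\item {\it Purity.} For a smooth variety $V$, the group $\Br(V)$ consists of the classes in $\Br(\CC(V))$ having zero residue along every prime divisor of $V$. It vanishes if $V$ is projective and rational.
\item {\it Witt's theorem.} For a smooth conic $C$ over $k$, the kernel of $\Br(k)\to\Br(k(C))$ is generated by $[C]$. If $[C]\neq0$, every divisor on $C$ has even degree.
\item The conic $u^2-av^2=f$ has class the quaternion symbol $(a,f)$. Along a prime divisor where $a$ is a unit and $f$ has order $e$, its residue is the class of $a^e$ modulo squares in the residue field.
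\end{itemize}

\section{Auxiliary results and proof of the main theorem}

We begin with the extension of functions. Let $Z$ be a projective manifold of dimension $n+1\geq3$ and let $Y\subset Z$ be a normal ample divisor; being connected, $Y$ is irreducible. The \emph{degree} of a cycle of dimension $j$ on $Z$ will be its intersection number with $Y^j$, and we set
$$d:=\deg Y=Y^{n+1}.$$
For a rational function $\varphi$ on $Z$ or on $Y$, we denote by $(\varphi)_\infty$ its divisor of poles, which is zero if $\varphi$ is constant.

The following observation will be used several times:
\begin{equation}\label{unique}
\psi\in\CC(Z),\ \ \psi\neq0,\ \ \deg(\psi)_\infty<d
\quad\Longrightarrow\quad \operatorname{ord}_Y\psi=0 .
\end{equation}
Indeed, the divisors of zeros and of poles of $\psi$ have the same degree, which is too small for either of them to contain $Y$.

\begin{lemma}\label{pencil}
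Let $\varphi\in\CC(Y)$ satisfy $\deg(\varphi)_\infty<\frac29d$. Then $\varphi$ is the restriction of a unique $\tilde\varphi\in\CC(Z)$ with $\deg(\tilde\varphi)_\infty<\frac13d$.
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{unique}. For the existence we may assume that $\varphi$ is not constant. Put $\ell:=\deg(\varphi)_\infty$.

Let $Y^\circ$ be the set of smooth points of $Y$ at which $\varphi$ defines a morphism to $\PP^1$. Since $Y$ is normal, $Y\setminus Y^\circ$ has codimension at least $3$ in $Z$; let $U$ be its complement in $Z$. The line bundle $M:=\varphi^*\hol_{\PP^1}(1)$ on $Y^\circ$ is generated by sections $s_0,s_1$ with $\varphi=s_1/s_0$. The kernel of the surjection
$$\hol_U^{\oplus2}\longrightarrow M,\qquad (P,Q)\longmapsto Ps_0-Qs_1,$$
is locally free of rank $2$, because $Y^\circ$ is a Cartier divisor in $U$. Let $E\subset\hol_Z^{\oplus2}$ be its reflexive extension.

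Chern classes up to codimension $2$ can be computed on $U$. There the direct image of $M$ has Chern character $Y+\big((\varphi)_\infty-\frac12Y^2\big)+\cdots$, whence
$$c_1(E)=-Y,\qquad c_2(E)=(\varphi)_\infty .$$
Therefore $(4c_2(E)-c_1(E)^2)\cdot Y^{n-1}=4\ell-d<0$. By Bogomolov's inequality \cite[Theorem 7.3.1]{HL}, $E$ is not slope semistable with respect to $Y$. A saturated destabilizing subsheaf is reflexive of rank one, so it has the form $\hol_Z(-N)$, with
$$e:=\deg N<d/2 .$$

The corresponding section of $E(N)$ does not vanish along a divisor. Hence $c_2(E(N))=c_2(E)-Y\cdot N+N^2$ is represented by an effective cycle, possibly zero. By the Hodge index theorem $N^2\cdot Y^{n-1}\leq e^2/d$, and we obtain
$$\ell\geq e-N^2\cdot Y^{n-1}\geq \frac{e(d-e)}{d}.$$
The right hand side is increasing for $e\leq d/2$, and equals $\frac29d$ for $e=d/3$. Thus $e<d/3$.

The inclusion $\hol_Z(-N)\subset\hol_Z^{\oplus2}$ is given by sections $P,Q$ of $\hol_Z(N)$, not both zero, with $Ps_0=Qs_1$ on $Y^\circ$. Since $e<d$, no nonzero section of $\hol_Z(N)$ vanishes on $Y$. It follows that $Q|_Y\neq0$, and we take $\tilde\varphi:=P/Q$.
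\end{proof}

\begin{proposition}\label{extension}
Let $\nu:W\to Y$ be a resolution, and set $H:=\nu^*(Y|_Y)$. Let $B\subset\PP^r$ be a variety which is the zero set of forms of degree at most $3$, with hyperplane class $L$, and let $g:W\to B$ be a morphism such that
$$g^*L\cdot H^{n-1}<\tfrac29d .$$
Then $g\circ\nu^{-1}$ is the restriction of a rational map $\rho:Z\dashrightarrow B$.
\end{proposition}

\begin{proof}
Choose coordinates such that $x_0$ does not vanish identically on $g(W)$. Set $\varphi_i:=g^*(x_i/x_0)$, and let $V\subset\CC(Y)$ be the span of $\varphi_0=1,\varphi_1,\dots,\varphi_r$.

The poles of any $\varphi\in V$ are bounded by $\nu_*g^*\{x_0=0\}$, a divisor of degree $g^*L\cdot H^{n-1}$. So Lemma \ref{pencil} applies to all elements of $V$. The map $\varphi\mapsto\tilde\varphi$ commutes with scalars, and it is additive: the function
$$\tilde\varphi+\tilde\psi-\widetilde{\varphi+\psi}$$
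vanishes on $Y$ and has polar divisor of degree less than $d$, hence it is zero by \eqref{unique}.

The image $\tilde V$ is therefore a finite dimensional vector space. Let $N$ be the smallest effective divisor such that $\tilde V\subset H^0(Z,\hol_Z(N))$. A general element of $\tilde V$ has polar divisor exactly $N$, hence $\deg N<d/3$.

Let now $F$ be a form of degree at most $3$ vanishing on $B$. The function $F(1,\tilde\varphi_1,\dots,\tilde\varphi_r)$ vanishes on $Y$ and its poles are bounded by $3N$. By \eqref{unique} it is zero. Thus $\rho:=(1:\tilde\varphi_1:\dots:\tilde\varphi_r)$ takes values in $B$.
\end{proof}

In order to verify the numerical hypothesis of Proposition \ref{extension} we need a lower bound for the adjoint divisors on an \emph{arbitrary} smooth model of a conic bundle. The next statement is a form of Sarkisov's inequality, of which we give a complete proof.

\begin{proposition}\label{adjoint}
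Let $W$ be a projective manifold and let $g:W\to B$ be a morphism making $W$ a conic bundle over $B$, ramified along a smooth irreducible divisor $\Delta$. Let $H$ be a nef divisor on $W$ having degree $h>0$ on the general fibre. Then
$$K_W+\frac2hH-g^*\Big(K_B+\frac14\Delta\Big)$$
is pseudoeffective.
\end{proposition}

\begin{proof}
The class $\frac2hH$ is a limit of ample $\QQ$-divisors of degree $2$ on the general fibre. So it suffices to prove the assertion with $\frac2hH$ replaced by such a divisor $\Gamma$.

{\it Step 1.} Run the $K_W$-minimal model program over $B$ with scaling of $\Gamma$. Since $K_W$ is negative on the general fibre, it ends with a Mori fibre space \cite[Corollaries 1.3.3 and 1.4.2]{BCHM}:
$$W\dashrightarrow X'\stackrel{\pi'}{\longrightarrow}B'\stackrel{\sigma}{\longrightarrow}B .$$
Here $X'$ is terminal and $B'$ is normal. The morphism $\sigma$ is birational, because the generic fibre of $g$ is a geometrically irreducible curve.

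The ray $R_i$ contracted at the $i$-th step satisfies $K\cdot R_i<0$ and $(K+\lambda_i\Gamma)\cdot R_i=0$, where $K+\lambda_i\Gamma$ is nef over $B$. Looking at the general fibre we see that $\lambda_i\geq1$, with equality for the last contraction $\pi'$. Hence $(K+\Gamma)\cdot R_i\leq0$ for all $i$ and, denoting by $\Gamma'$ the direct image of $\Gamma$,
$$K_{X'}+\Gamma'\sim_\QQ\pi'^*A$$
for a $\QQ$-Cartier $\QQ$-divisor $A$ on $B'$. If $p:\hat W\to W$ and $p':\hat W\to X'$ form a common resolution, then by \cite[Lemma 3.38]{KM}
\begin{equation}\label{mmp}
p^*(K_W+\Gamma)\sim_\QQ p'^*\pi'^*A+(\text{an effective divisor}).
\end{equation}

{\it Step 2.} The singular locus of $X'$ has codimension at least $3$. Hence there is a smooth open set $B^\circ\subset B'$, with complement of codimension at least $2$, such that $X^\circ:=\pi'^{-1}(B^\circ)$ is smooth and all the fibres over $B^\circ$ have dimension one. In particular $\pi'$ is flat there.

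The inverse image of a general complete intersection curve in $B'$ is a smooth surface fibred in rational curves, with relatively ample anticanonical class. All components of its singular fibres are $(-1)$-curves, so each such fibre consists of two reduced components meeting transversally. After removing from $B^\circ$ a further closed set of codimension at least $2$, we may therefore assume that all the fibres are reduced conics.

The anticanonical embedding then realizes $X^\circ$ as a divisor of class $2\xi+M$ in the $\PP^2$-bundle associated to a vector bundle $\mathcal E$ on $B^\circ$. Here $\hol(\xi)$ has direct image $\mathcal E$, and $M$ comes from $B^\circ$. Put $c:=c_1(\mathcal E)$. The discriminant $\Delta'$ is an effective divisor of class $2c+3M$. Since $K_{X^\circ/B^\circ}=-\xi+c+M$, we get
$$\pi'_*(K_{X^\circ/B^\circ}^2)=2c+M-4(c+M)=-\Delta' ,$$
that is, the classical formula $\pi'_*(K_{X^\circ}^2)=-4K_{B^\circ}-\Delta'$.

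{\it Step 3.} Since $\Gamma$ is ample and $W\dashrightarrow X'$ extracts no divisors, a multiple of $\Gamma'$ moves without fixed components. So $\Gamma'^2$ is effective on $X^\circ$, and the same holds for
$$\pi'_*(\Gamma'^2)=\pi'_*\big((\pi'^*A-K_{X^\circ})^2\big)=4A-4K_{B^\circ}-\Delta' .$$
Taking closures, we find that $A-K_{B'}-\frac14\Delta'$ is $\QQ$-linearly equivalent to an effective divisor on $B'$.

The divisor $\Delta'$ contains the strict transform of $\Delta$. Otherwise the generic conic would have a smooth model over the local ring of $\Delta$, and its class would have no residue there. As $B$ and $\Delta$ are smooth, the pair $(B,\frac14\Delta)$ is canonical, whence
$$K_{B'}+\tfrac14\Delta'\geq\sigma^*\big(K_B+\tfrac14\Delta\big).$$
Thus the $\QQ$-Cartier divisor $A-\sigma^*(K_B+\frac14\Delta)$ is $\QQ$-linearly equivalent to an effective one. We conclude by pulling it back to $\hat W$, using \eqref{mmp}, and pushing forward to $W$.
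\end{proof}

The last two lemmas provide the examples.

\begin{lemma}\label{existence}
Let $B\subset\PP^r$ be a projective manifold of dimension at least $2$ which is cut out by quadrics, and let $a\in\CC(B)$ be a nonsquare. For $m\gg0$ there is a dense open set $\Omega\subset|mL|$ with the following property. If $G,G_0\in H^0(B,\hol_B(mL))$ are linearly independent and $\{G=0\}\in\Omega$, then
$$u^2-av^2=G/G_0$$
defines a strongly twisted conic bundle over $B$.
\end{lemma}

\begin{proof}
Take $m$ such that $(m-40)L+4K_B$ is ample, and let $\tilde B\to B$ be the normalization of $B$ in $\CC(B)(\sqrt a)$. By Bertini's theorems a general $\Delta\in|mL|$ is smooth and irreducible, it is not a zero or a pole of $a$, and its inverse image in $\tilde B$ is irreducible. Then $a|_\Delta$ is not a square. If $\Delta=\{G=0\}$, the function $G/G_0$ has order one along $\Delta$, so $(a,G/G_0)$ has nonzero residue there.
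\end{proof}

Every projective manifold is cut out by quadrics after a Veronese embedding, so the lemma applies to any base of dimension at least $2$.

The following construction is due to Artin and Mumford \cite{AM}. We verify it by means of residues, following the method of \cite{CTO}.

\begin{lemma}\label{base}
For every $s\geq2$ there are a smooth projective threefold $B_s$ and a nonsquare $a\in\CC(B_s)$ such that $\CC(B_s)(\sqrt a)$ is a rational function field and $\Br(B_s)$ contains $(\ZZ/2)^{s-1}$.
\end{lemma}

\begin{proof}
Let $q,p_1,r_1,\dots,p_s,r_s$ be general quadratic forms on $\PP^2$, and set $g_i:=p_i^2-qr_i$. The curves $D_i:=\{g_i=0\}$ are distinct smooth quartics, and no two of them meet on the smooth conic $\{q=0\}$. Choose a linear form $x_0$ and set
$$a:=q/x_0^2,\qquad b_i:=g_i/x_0^4,\qquad \alpha_i:=(a,b_i)\in\Br(\CC(\PP^2)).$$
A different choice of $x_0$ changes $a$ and $b_i$ by squares, hence does not change $\alpha_i$.

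The residue of $\alpha_i$ along $\{q=0\}$ is zero, since $b_i$ restricts there to a nonzero square. On $D_i$ the form $q$ has divisor $2P_i$, where $P_i=\{q=p_i=0\}$ consists of four points. If $a|_{D_i}$ were a square, $P_i$ would be linearly equivalent to a line section. It would then be a line section, which is impossible for four points of a smooth conic. So $\alpha_i$ is ramified exactly along $D_i$. In particular $\alpha_i\in\Br(\PP^2\setminus D_i)$, and the $\alpha_i$ are independent over $\ZZ/2$.

Let $B_s\to\PP^2$ be a smooth projective model of
$$u^2-av^2=b_1\cdots b_s .$$
By Witt's theorem, the only relation among the $\alpha_i$ over $\CC(B_s)$ is $\sum\alpha_i=0$. We claim that each $\alpha_i$ has zero residue along every prime divisor $E\subset B_s$. Let $x\in\PP^2$ be the image of the generic point of $E$.
\begin{itemize}
\item If $x\notin D_i$, the claim is clear.
\item If $x$ lies on $D_i$ and on no other $D_j$, it follows from $\alpha_i=\sum_{j\neq i}\alpha_j$.
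\item Otherwise $x$ is a closed point with $q(x)\neq0$, and we may assume $x_0(x)\neq0$. Then $a$ is a unit along $E$ and $a|_E$ is a constant, hence a square.
\end{itemize}
By purity the $\alpha_i$ lie in $\Br(B_s)$, where they generate a group $(\ZZ/2)^{s-1}$.

Finally, $a$ is not a square in $\CC(B_s)$, because $\CC(\PP^2)$ is algebraically closed in this field. The field $\CC(\PP^2)(\sqrt a)$ is the function field of a quadric surface, and $\CC(B_s)(\sqrt a)$ is obtained from it by adjoining the transcendental element $u-\sqrt a\,v$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{MT}.}

Let us prove (A). Choose a resolution $\nu:W\to Y$ such that the induced map $g:W\to B$ is a morphism. As above, set $H:=\nu^*(Y|_Y)$ and $d:=H^n=Y^{n+1}$.

The divisor $H$ is nef and big, so its degree $h$ on the general fibre of $g$ is positive. The generic fibre is the conic $C$, whose class is ramified and hence nonzero. Therefore $h$ is even, and $h\geq2$.

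Since $Y$ is normal, $\nu_*K_W=K_Y=(K_Z+Y)|_Y$. Hence
$$K_W\cdot H^{n-1}=(K_Z+Y)\cdot Y^n\leq d .$$
A pseudoeffective divisor has nonnegative intersection with $H^{n-1}$. So Definition \ref{twisted} and Proposition \ref{adjoint} yield
$$10\,g^*L\cdot H^{n-1}\leq g^*\Big(K_B+\frac14\Delta\Big)\cdot H^{n-1}\leq\Big(K_W+\frac2hH\Big)\cdot H^{n-1}\leq2d .$$
Thus $g^*L\cdot H^{n-1}\leq\frac15d<\frac29d$, and Proposition \ref{extension} gives (A1).

The map $\rho$ is a morphism on an open set $U\subset Z$ whose complement has codimension at least $2$. In particular $U$ contains the generic point of $Y$, and $\Br(U)=\Br(Z)$ by purity. The composition
$$\Br(B)\stackrel{\rho^*}{\longrightarrow}\Br(U)\longrightarrow\Br(\CC(Y))=\Br(k(C))$$
is induced by the inclusion $k\subset k(C)$. By Witt's theorem a nonzero element of its kernel would be equal to $[C]$. But $[C]$ is ramified along $\Delta$, so it does not belong to $\Br(B)$. This proves (A2).

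We come to (B). The Fano manifolds of dimension $n+1$ form finitely many deformation types \cite{KMM}. For each of them $H^2(Z,\hol_Z)=0$, so $\Br(Z)$ is the torsion subgroup of $H^3(Z,\ZZ)$. We may therefore choose $s\geq2$ such that $2^{s-1}>|\Br(Z)|$ for all such $Z$.

Take $B_s$ and $a$ as in Lemma \ref{base}, and set $B:=B_s\times\PP^{n-4}$. Then $\Br(B)$ contains $(\ZZ/2)^{s-1}$, and $a$ is not a square in $\CC(B)$. By Lemma \ref{existence} there is $f\in\CC(B)$ such that $u^2-av^2=f$ is strongly twisted. Let $X$ be a smooth projective model of this conic bundle.

The field $\CC(X)(\sqrt a)$ is a quadratic extension of $\CC(X)$. It is generated over the rational function field $\CC(B)(\sqrt a)$ by $u-\sqrt a\,v$, and (B1) follows. By (A2), every normal model $Y\subset Z$ of $X$ has $|\Br(Z)|\geq2^{s-1}$. This gives (B3), of which (B2) is a special case.
\qed

\begin{remark}
If we only want to exclude the manifolds with $\Br(Z)=0$, we can take $s=2$. For $n=4$ this is Example \ref{iterated}.
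\end{remark}

\section{Applications}

We now compare the obstruction with the following existence result, which is the case of degree $2$ of \cite[Proposition 1.6 and Remark 1.8]{CLM}. We recall the short argument.

\begin{lemma}[Chen--Lazarsfeld--Moretti]\label{double}
If $n\geq2$ and $\CC(X)$ is a quadratic extension of $\CC(\PP^n)$, then $X$ is birational to a normal hypersurface in $\PP^{n+1}$.
\end{lemma}

\begin{proof}
The extension is given by $T^2=F(x)$, where $F$ is a square free form of degree $2b\geq2$. If $Q$ is a general form of degree $b-1$, then $X$ is birational to the hypersurface $w^2Q(x)^2=F(x)$. Its singular points satisfy $wQ=0$ and $dF=0$, hence they form a set of dimension at most $n-2$.
\end{proof}

\subsection{Conic bundles and rationality of the base}

Let $B$ be a projective manifold and $k=\CC(B)$. The generic point of $B$ defines a point $\delta\in B(k)$. Recall that $B$ has a \emph{decomposition of the diagonal} if $\delta=b$ in $\CH_0(B_k)$ for some $b\in B(\CC)$. This holds when $B$ is stably rational.

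\begin{corollary}\label{diagonal}
Let $B$ be a projective manifold of dimension at least $2$. Each of the following conditions implies the next one:
\begin{enumerate}
\item $B$ is rational;
\item every conic bundle over $B$ is birational to a normal hypersurface in projective space;
\item $B$ is unirational and has a decomposition of the diagonal.
\end{enumerate}
If $B$ is a surface, the three conditions are equivalent.
\end{corollary}

\begin{proof}
A conic bundle over $B$ is birational to a double cover of $B\times\PP^1$. So (1) implies (2) by Lemma \ref{double}. For surfaces, (3) implies (1) by Castelnuovo's theorem. To show that (2) implies (3) we use the specialization method of Voisin \cite{Vo} and Colliot-Th\'el\`ene--Pirutka \cite{CTP}.

Let $X$ be any strongly twisted conic bundle over $B$, and set $K:=\CC(X)$. By (2) and (A1), the projection factors through a dominant map $\rho:\PP^{n+1}\dashrightarrow B$, which is defined at the generic point of the hypersurface model. Hence $B$ is unirational, and all its complex points are rationally equivalent. Moreover $\delta_K=\rho(\eta)$ for a $K$-point $\eta$ in the domain of $\rho$. Join $\eta$ by a line to a complex point of that domain. The restriction of $\rho$ to this line extends to a morphism $\PP^1_K\to B_K$, so
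\begin{equation}\label{trivial}
\delta=b\quad\text{in }\CH_0(B_K),\qquad\text{for every } b\in B(\CC).
\end{equation}

Embed $B$ as in Lemma \ref{existence}, and fix a nonsquare $a\in k$ and a point $b$. For $m\gg0$ choose a nonzero section $\theta$ of $\hol_B(mL)$ and a general section $G$ of $\hol_B(2mL)$. Then
\begin{equation}\label{family}
X_t:\quad u^2-av^2=1+t\,G/\theta^2
\end{equation}
is strongly twisted for all but finitely many $t\in\CC$. All the data $B,a,b,\theta,G$ are defined over a countable algebraically closed field $k_0\subset\CC$, and we choose such a $t$ outside $k_0$. The relation \eqref{trivial} for $X_t$ already holds over the function field $F(X_t)$, for some field $F\subset\CC$ finitely generated over $k_0(t)$.

Let $R$ be the local ring of a component of the divisor of zeros of $t$ on a normal projective model of $F$ over $k_0$, and let $F_0$ be its residue field. Over an open set of $B$ where $a$ and $\theta$ are invertible, \eqref{family} defines an $R$-scheme which is smooth along its irreducible special fibre $u^2-av^2=1$. The local ring at the generic point of this fibre is a discrete valuation ring with fraction field $F(X_t)$. Its residue field is a rational function field $F_0(B)(\tau)$, since the special conic has the point $(1,0)$.

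Both $\delta$ and $b$ extend to points of $B$ with values in this ring. The specialization homomorphism \cite[\S20.3]{Fu} then shows that $\delta=b$ over $F_0(B)(\tau)$. Specializing $\tau$, we get the same relation over $F_0(B)$. Finally we embed $F_0$ in $\CC$ over $k_0$, and conclude that $\delta=b$ in $\CH_0(B_k)$.
\end{proof}

\begin{remark}
The obstruction is thus not confined to bases with nontrivial Brauer group. A very general quartic double solid is unirational and has trivial Brauer group, but it has no decomposition of the diagonal \cite{Vo}. Hence some conic bundle over it is a rationally connected fourfold which is not birational to a normal hypersurface.
\end{remark}

\subsection{Rationally connected threefolds}

The next statement shows that fibrations cannot produce rationally connected examples in dimension $3$.

\begin{proposition}
Let $X$ be a rationally connected threefold which is birational to a Mori fibre space over a base of positive dimension. Then $X$ is birational to a normal hypersurface in $\PP^4$.
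\end{proposition}

\begin{proof}
The base is a rationally connected curve or surface, hence it is rational. If it is a surface, we apply Corollary \ref{diagonal}.

Otherwise the generic fibre is a smooth del Pezzo surface $S$, of some degree $e$, over $F=\CC(t)$. Its $F$-points are Zariski dense, by \cite{GHS} and \cite[IV.6]{Ko96}. If $e\geq5$, the existence of a point implies that $S$ is rational over $F$, so $X$ is birational to a hyperplane. If $e=3$ or $e=4$, the projection of $S\subset\PP^e_F$ from $e-2$ general $F$-points of $S$ has degree $2$ onto $\PP^2_F$. If $e=2$, respectively $e=1$, then $S$ is a double cover of $\PP^2_F$, respectively of $\PP(1,1,2)_F$. So for $e\leq4$ the field $\CC(X)$ is a quadratic extension of a rational function field, and Lemma \ref{double} applies.
\end{proof}

By the minimal model program, the only rationally connected threefolds not covered by this proposition are birational to $\QQ$-factorial terminal Fano threefolds of Picard number one. We do not know whether all of these are birational to normal hypersurfaces.

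\end{document}
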